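\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\OF}{\mathrm{OF}}
\newcommand{\Hn}{\mathcal{H}_N}
\newcommand{\Hc}{\mathcal{H}_C}
\newcommand{\Hf}{\mathcal{H}_F}
\newcommand{\RR}{\mathbb{R}}

\title{On the Hopf Algebra of Lie Group Integrators:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given that ordered rooted forests, with
the shuffle product and the coproduct of Munthe-Kaas and Wright, form a
Hopf algebra $\Hn$. The coproduct is written as a composite of three
elementary algebra homomorphisms, so that its compatibility with the
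product needs no induction. Coassociativity follows because the two
iterated coproducts satisfy the same recursion. No use is made of
grafting, cuts, post-Lie algebras or duality. The non-recursive formulae
for the coproduct and the antipode, the duality with the Grossman--Larson
product and the embedding of the Butcher--Connes--Kreimer Hopf algebra
are derived afterwards.
\end{abstract}

% =====================================================================
\section{Introduction}
% =====================================================================

In 1972 Butcher~\cite{butcher} described the composition of Runge--Kutta
methods by a group law on functions of rooted trees. The corresponding
Hopf algebra $\Hc$ reappeared in the work of Connes and
Kreimer~\cite{ck} on renormalization, and Grossman and Larson~\cite{gl}
had meanwhile built cocommutative Hopf algebras by grafting trees,
ordered trees among them. For Lie group integrators~\cite{imnz} the order
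of the branches matters. Munthe-Kaas and Wright~\cite{mkw} introduced the
appropriate commutative Hopf algebra $\Hn$ of ordered forests, which has
since also become the basis of planarly branched rough
paths~\cite{cemm}. A survey is given in~\cite{er}.

Two approaches to the Hopf algebra axioms for $\Hn$ are in use. The
original one~\cite{mkw} verifies the compatibility of product and
coproduct by an inductive expansion of both recursions. It then shows (we
refer to the arXiv version) that coassociativity passes from two forests
to their shuffle product, which leaves the generators of the shuffle
algebra to be treated. The second approach constructs the dual first,
either by counting graftings as in~\cite{gl} or, as is now customary, by
the method of Oudom and Guin~\cite{og}, which Ebrahimi-Fard, Lundervold
and Munthe-Kaas~\cite{elm} carried over to post-Lie algebras; see
also~\cite{foissy}. There one extends the post-Lie product to the
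enveloping algebra, proves a series of identities for the extension, and
deduces that the Grossman--Larson product is associative. The transpose
of this product must then be identified with the coproduct of $\Hn$.

In this paper we prove the theorem directly from the recursive definition
of the coproduct, by reading that recursion in two ways. Read along the
trees of a forest, it gives a factorization
\[
  \Delta_N=(\mu_N\otimes I)(I\otimes\rho)\Delta_F
\]
into a deconcatenation, a substitution of letters and a multiplication.
Each factor preserves shuffles for an elementary reason, and for $\rho$
the reason does not depend on what is substituted. Read as a rule for the
binary operation $(\omega,\nu)\mapsto\omega B_i^+(\nu)$, the recursion
gives coassociativity for all forests in two lines.

Both readings have antecedents. The factorization is the transpose of the
formula for the Grossman--Larson product in~\cite{elm}. It is stated, for
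any graded post-Lie structure on a free Lie algebra, by Burmester and
K\"uhn~\cite{bk}, whose work is the closest to ours. The map $\rho$ is the
coaction studied by Ebrahimi-Fard and Rahm~\cite{er}. In both papers the
Hopf algebra is taken from~\cite{elm} and the formulae follow by duality.
The binary form of the recursion is due to Lundervold and
Munthe-Kaas~\cite{lm}, and our use of it adapts the cocycle argument of
Connes and Kreimer~\cite{ck}. Our contribution is the observation that
the two readings are available before any structure has been established,
and that together they prove the theorem.

The paper is arranged as follows. Section~\ref{sec:alg} fixes the
notation and records three elementary homomorphisms.
Section~\ref{sec:main} contains the main theorem and its complete proof.
The remaining parts are consequences: Section~\ref{sec:cuts} recovers the
formulae of~\cite{mkw} in terms of cuts and grafting, and
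Section~\ref{sec:rel} the embedding of $\Hc$.

% =====================================================================
\section{Algebras of ordered forests}\label{sec:alg}
% =====================================================================

% ---------------------------------------------------------------------
\subsection{Forests and shuffles}
% ---------------------------------------------------------------------

Fix a set of colors. We write $\OT$ for the ordered rooted trees with
colored nodes and $\OF$ for the words in these trees, called
\emph{forests}. The empty forest is $\one$, concatenation is written as
juxtaposition, and the \emph{order} $|\omega|$ is the number of nodes of
$\omega$. The tree $B_i^+(\nu)$ is obtained by joining the trees of the
forest $\nu$ to a new root of color $i$. By looking at its last tree, we
see that every nonempty forest can be written in exactly one way as
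\[
  \omega\times_i\nu:=\omega\,B_i^+(\nu),\qquad \omega,\nu\in\OF .
\]
Let $N$ be the real vector space with basis $\OF$, and extend all
operations to $N$ by linearity in each argument. The \emph{shuffle
product} is
\begin{equation}\label{eq:shuffle}
  (\tau_1\cdots\tau_p)\sqcup(\tau_{p+1}\cdots\tau_n)
  =\sum_\sigma\tau_{\sigma(1)}\cdots\tau_{\sigma(n)},
  \qquad \tau_j\in\OT,
\end{equation}
where $\sigma$ runs over the arrangements of $1,\dots,n$ in which
$1,\dots,p$ and $p+1,\dots,n$ each keep their order. It is associative
and commutative, with unit $\one$. \emph{Whenever $N$ is called an
algebra, this is the product meant.} We write $\mu_N(a\otimes b)=a\sqcup
b$ and $u_N(1)=\one$. The coefficient of $\one$ is an algebra
homomorphism $e_N\colon N\to\RR$. Identity maps are denoted by $I$.

% ---------------------------------------------------------------------
\subsection{Forests with coefficients}
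% ---------------------------------------------------------------------

Let $A$ be a commutative algebra with product $\cdot$. We regard
$A\otimes N$ as the space of linear combinations of forests with
coefficients in $A$, and extend the operations accordingly:
\begin{gather*}
  (x\otimes a)(y\otimes b)=(x\cdot y)\otimes ab,\qquad
  (x\otimes a)\sqcup(y\otimes b)=(x\cdot y)\otimes(a\sqcup b),\\
  B_i^+(x\otimes a)=x\otimes B_i^+(a),\qquad
  X\times_iY=X\,B_i^+(Y).
\end{gather*}
With $\sqcup$, this is the usual tensor product of algebras. If $f\colon
A\to A'$ is an algebra homomorphism, then the \emph{change of
coefficients} $f\otimes I$ commutes with all four operations. In tensor
powers of $N$, all factors except the last are regarded as coefficients.

A \emph{letter substitution} is a linear map $\rho\colon N\to A\otimes N$
that sends each tree to an $A$-linear combination of trees and satisfies
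$\rho(\tau_1\cdots\tau_n)=\rho(\tau_1)\cdots\rho(\tau_n)$ for all
$n\geq0$. Its values on trees may be chosen freely.

\begin{lemma}\label{lem:three}
The following maps are algebra homomorphisms:
\begin{enumerate}
\item[(a)] the product $\mu_N\colon N\otimes N\to N$;
\item[(b)] the deconcatenation
  $\Delta_F(\tau_1\cdots\tau_n)=\sum_{k=0}^n
  \tau_1\cdots\tau_k\otimes\tau_{k+1}\cdots\tau_n$;
\item[(c)] every letter substitution $\rho\colon N\to A\otimes N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra $N$ is commutative.
(b) To interleave two words and break the result in two is the same as to
break each word in two and interleave the two heads and the two tails.
(c) Both sides of~\eqref{eq:shuffle} are $A$-linear in each $\tau_j$, so
the formula stays true when every $\tau_j$ is replaced by $\rho(\tau_j)$.
\end{proof}

% =====================================================================
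\section{The Hopf algebra of ordered forests}
% =====================================================================

Recall that a \emph{bialgebra} is an algebra with a coassociative
coproduct $\Delta$ and a counit $e$, both of which are algebra
homomorphisms. Its linear endomorphisms form an associative algebra under
the convolution $f\star g=\mu(f\otimes g)\Delta$, with unit $ue$. It is a
\emph{Hopf algebra} if $I$ has a two-sided inverse for $\star$, the
\emph{antipode}.

% ---------------------------------------------------------------------
\subsection{The main theorem}\label{sec:main}
% ---------------------------------------------------------------------

\begin{definition}[\cite{mkw}]
The linear map $\Delta_N\colon N\to N\otimes N$ is given by
$\Delta_N\one=\one\otimes\one$ and
\begin{equation}\label{eq:def}
  \Delta_N(\omega\times_i\nu)
  =(\omega\times_i\nu)\otimes\one+\Delta_N\omega\times_i\Delta_N\nu .
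\end{equation}
\end{definition}

In the last term the left tensor factors are shuffled and the right ones
are combined by $\times_i$. In the notation of~\cite{mkw} this term is
$\Delta_N(\omega)\sqcup\!\cdot\,(I\otimes B_i^+)\Delta_N(\nu)$. By
bilinearity, \eqref{eq:def} holds for all $\omega,\nu\in N$.

\begin{theorem}[Munthe-Kaas and Wright]\label{thm:main}
$\Hn=(N,\mu_N,u_N,\Delta_N,e_N)$ is a commutative Hopf algebra, graded by
order. Its antipode is given by $S_N\one=\one$ and
\begin{equation}\label{eq:S}
  S_N(\omega\times_i\nu)
  =-\mu_N(S_N\otimes I)(\Delta_N\omega\times_i\Delta_N\nu).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Compatibility.} Let $\rho\colon N\to N\otimes N$ be the letter
substitution with
\begin{equation}\label{eq:rho}
  \rho(B_i^+\nu)=B_i^+(\Delta_N\nu).
\end{equation}
For a tree $\tau$, the definition reads
$\Delta_N(\omega\tau)=\omega\tau\otimes\one+\Delta_N(\omega)\rho(\tau)$.
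Written out, this is
\begin{equation}\label{eq:fact}
  \Delta_N(\tau_1\cdots\tau_n)
  =\sum_{k=0}^n(\tau_1\cdots\tau_k\otimes\one)\,
   \rho(\tau_{k+1}\cdots\tau_n).
\end{equation}
Thus $\Delta_N=(\mu_N\otimes I)(I\otimes\rho)\Delta_F$, which is an
algebra homomorphism by Lemma~\ref{lem:three}.

\smallskip
\emph{Coassociativity.} Put $D_1=(\Delta_N\otimes I)\Delta_N$ and
$D_2=(I\otimes\Delta_N)\Delta_N$. We apply $\Delta_N\otimes I$ and
$I\otimes\Delta_N$ to~\eqref{eq:def}. The first map is now known to be a
change of coefficients. For the second we use~\eqref{eq:def} once more,
with coefficients in $N$. This gives
\begin{alignat*}{2}
  D_1(\omega\times_i\nu)
  &=\Delta_N(\omega\times_i\nu)\otimes\one
  &&+D_1\omega\times_iD_1\nu,\\
  D_2(\omega\times_i\nu)
  &=\bigl((\omega\times_i\nu)\otimes\one
    +\Delta_N\omega\times_i\Delta_N\nu\bigr)\otimes\one
  &&+D_2\omega\times_iD_2\nu .
\end{alignat*}
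By~\eqref{eq:def} these are the same recursion. As $D_1\one=D_2\one$, we
have $D_1=D_2$.

\smallskip
\emph{Counit.} The right factors in $\Delta_N\omega\times_i\Delta_N\nu$
are nonempty, so $(I\otimes e_N)\Delta_N=I$. Changing coefficients by
$e_N$ in~\eqref{eq:def} shows that $(e_N\otimes I)\Delta_N$ preserves
every $\times_i$. It fixes $\one$, so it is $I$.

\smallskip
\emph{Antipode.} This is the usual argument for a connected graded
bialgebra. By~\eqref{eq:def}, $\Delta_N$ preserves the total order, so
the counit identities show that the left factors of
$\Delta_N\omega-\omega\otimes\one$ and the right factors of
$\Delta_N\omega-\one\otimes\omega$ have order less than $|\omega|$. The
equations $S_N\star I=u_Ne_N$ and $I\star S'=u_Ne_N$ can therefore be
solved recursively, and the first recursion is~\eqref{eq:S}. Finally,
$S_N=S_N\star I\star S'=S'$.
\end{proof}

As an example, let $\bullet=B^+(\one)$ and $\tau=B^+(\bullet)$. Then
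$\rho(\bullet)=\one\otimes\bullet$ and
$\rho(\tau)=\bullet\otimes\bullet+\one\otimes\tau$, and the terms
$k=2,1,0$ of~\eqref{eq:fact} give
\[
  \Delta_N({\bullet}\tau)={\bullet}\tau\otimes\one
  +\bigl(2\,{\bullet}{\bullet}\otimes{\bullet}+{\bullet}\otimes\tau\bigr)
  +\bigl({\bullet}\otimes{\bullet}{\bullet}+\one\otimes{\bullet}\tau\bigr).
\]

% ---------------------------------------------------------------------
\subsection{Cuts and grafting}\label{sec:cuts}
% ---------------------------------------------------------------------

The other descriptions of $\Hn$ in~\cite{mkw} also follow
from~\eqref{eq:fact}. From here on, $\rho$ denotes the
substitution~\eqref{eq:rho}.

\begin{definition}[\cite{mkw}]
A \emph{left cut} $\ell$ of a forest $\omega$ deletes, at each node $p$,
the edges to the $c_p\geq0$ leftmost children of $p$. When $c_p>0$, the
components rooted at these children form a forest, in their original
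order. Let $\omega_1,\dots,\omega_k$ be the forests so obtained, and put
$P^\ell(\omega)=\omega_1\sqcup\cdots\sqcup\omega_k$, which is $\one$ if
$k=0$. The components containing the roots of $\omega$ form the forest
$R^\ell(\omega)$.

The cut is \emph{admissible} if no path from a node to its root loses
more than one edge. A \emph{full admissible} left cut of $\omega$ is an
admissible left cut of $B_i^+(\omega)$, with the added root erased from
$R^\ell$. The three sets of cuts are denoted by $\mathrm{LC}(\omega)$,
$\mathrm{ALC}(\omega)$ and $\mathrm{FALC}(\omega)$.
\end{definition}

\begin{proposition}\label{prop:cuts}
For every forest $\omega$,
\[
  \rho(\omega)=\sum_{\ell\in\mathrm{ALC}(\omega)}
     P^\ell(\omega)\otimes R^\ell(\omega),\qquad
  \Delta_N(\omega)=\sum_{\ell\in\mathrm{FALC}(\omega)}
     P^\ell(\omega)\otimes R^\ell(\omega).
\]
\end{proposition}

\begin{proof}
Call the two sums $\rho'(\omega)$ and $\Delta'(\omega)$. An admissible
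cut of a forest is an independent choice of one for each tree, so $\rho'$
is a letter substitution. The pair $(\rho',\Delta')$
satisfies~\eqref{eq:rho} by the definition of FALC. It
satisfies~\eqref{eq:fact}, as we see by sorting the full cuts according
to the number $k$ of edges deleted at the added root. These properties
determine the pair, by induction on the order.
\end{proof}

In~\cite{mkw} the \emph{left grafting} $a[b]$ is the bilinear operation
on $N$ determined by the following rules, where $\tau\in\OT$ and
$\omega,\nu\in\OF$:
\begin{gather}
  \tau[\one]=0,\qquad
  \tau[\omega\nu]=\tau[\omega]\,\nu+\omega\,\tau[\nu],\qquad
  \tau[B_i^+\omega]=B_i^+(\tau[\omega]+\tau\omega),\label{eq:g1}\\
  \one[\nu]=\nu,\qquad
  (\tau\omega)[\nu]=\tau[\omega[\nu]]-(\tau[\omega])[\nu].\label{eq:g2}
\end{gather}
The \emph{Grossman--Larson product} is defined by $B_i^+(a\circ
b)=a[B_i^+b]$. Let $\langle\cdot,\cdot\rangle$ be the pairing for which
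the forests are orthonormal.

\begin{corollary}
For all $a,b\in N$ and $\omega\in\OF$,
\[
  \langle a[b],\omega\rangle=\langle a\otimes b,\rho(\omega)\rangle,
  \qquad
  \langle a\circ b,\omega\rangle=\langle a\otimes b,\Delta_N(\omega)\rangle .
\]
\end{corollary}

\begin{proof}
We take these formulae as definitions and verify the rules. The results
lie in $N$, because $\rho$ and $\Delta_N$ conserve the number of nodes of
each color. Transposing~\eqref{eq:rho} gives $a[B_i^+b]=B_i^+(a\circ b)$,
and transposing $(e_N\otimes I)\rho=I$ gives $\one[b]=b$.

For a tree $\tau$ we have $\langle\tau,x\sqcup y\rangle
=\langle\tau,x\rangle e_N(y)+e_N(x)\langle\tau,y\rangle$. Hence
$(\langle\tau,\cdot\rangle\otimes I)\rho$ is a derivation for
concatenation that maps trees to combinations of trees. Its transpose
$\tau[\,\cdot\,]$ is then a map of the same kind. The same identity,
applied to~\eqref{eq:fact}, gives $\tau\circ b=\tau[b]+\tau b$. This
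proves~\eqref{eq:g1}.

Finally, $(\Delta_N\otimes I)\rho$ and $(I\otimes\rho)\rho$ are letter
substitutions. They send $B_i^+\nu$ to $B_i^+D_1\nu$ and $B_i^+D_2\nu$
respectively, so they are equal. By transposition
$(a\circ b)[c]=a[b[c]]$, and the case $a=\tau$ completes~\eqref{eq:g2}.
\end{proof}

For the antipode we use two classical facts. The antipode of a
commutative Hopf algebra is an algebra homomorphism~\cite{sweedler}. The
shuffle algebra with the coproduct $\Delta_F$ is a Hopf algebra $\Hf$,
whose antipode is the involution
$S_F(\tau_1\cdots\tau_n)=(-1)^n\tau_n\cdots\tau_1$~\cite{reutenauer}.

\begin{proposition}
For every forest $\omega$,
\[
  S_N(\omega)=S_F\Bigl(\sum_{\ell\in\mathrm{LC}(\omega)}
     P^\ell(\omega)\sqcup R^\ell(\omega)\Bigr).
\]
\end{proposition}

\begin{proof}
The map $g=\mu_N(S_N\otimes I)\rho$ is an algebra homomorphism, so its
inverse for the convolution of $\Hf$ is $gS_F$. Inserting~\eqref{eq:fact}
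into $S_N\star I=u_Ne_N$ gives $\mu_N(S_N\otimes g)\Delta_F=u_Ne_N$.
Hence $S_N=gS_F$. Since $\rho$ is a letter substitution, we have
$\rho S_F=(I\otimes S_F)\rho$, and therefore
$S_N=\mu_N(S_N\otimes S_F)\rho$. The algebra homomorphism $\theta=S_FS_N$
thus satisfies $\theta=\mu_N(\theta\otimes I)\rho$. By
Proposition~\ref{prop:cuts}, this means
\[
  \theta(\omega)=\sum_{\ell\in\mathrm{ALC}(\omega)}
  \theta(\omega_1)\sqcup\cdots\sqcup\theta(\omega_k)\sqcup R^\ell(\omega),
\]
where $\omega_1,\dots,\omega_k$ are the forests removed by $\ell$, each
of order less than $|\omega|$. Now a left cut of $\omega$ consists, in
exactly one way, of an admissible left cut $\ell$ together with a left
cut of each $\omega_j$: the edges of $\ell$ are the deleted edges with no
other deleted edge between them and the root. By induction on the order,
$\theta(\omega)=\sum_{\ell\in\mathrm{LC}(\omega)}P^\ell(\omega)\sqcup
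R^\ell(\omega)$. Since $S_N=S_F\theta$, the result follows.
\end{proof}

% =====================================================================
\section{Relation to the Butcher theory}\label{sec:rel}
% =====================================================================

For completeness we include the second theorem of~\cite{mkw}. The
argument here is essentially the one given there, and is an instance of
the universal property found in~\cite{ck}.

The Hopf algebra $\Hc$ is the polynomial algebra $C$ on unordered colored
trees. Its counit takes the constant term, and its coproduct is the
algebra homomorphism with
\[
  \Delta_C(B_i^+\omega)=B_i^+\omega\otimes\one
  +(I\otimes B_i^+)\Delta_C\omega .
\]
The \emph{symmetrization} $\Omega\colon C\to N$ is the algebra
homomorphism defined recursively by $\Omega B_i^+=B_i^+\Omega$.

\begin{theorem}[Munthe-Kaas and Wright]\label{thm:sym}
The map $\Omega\colon\Hc\to\Hn$ is an injective homomorphism of Hopf
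algebras.
\end{theorem}

\begin{proof}
Both $\Delta_N\Omega$ and $(\Omega\otimes\Omega)\Delta_C$ are algebra
homomorphisms $G\colon C\to N\otimes N$ satisfying
\[
  G(B_i^+\omega)=B_i^+(\Omega\omega)\otimes\one+B_i^+(G\omega);
\]
for the first, use~\eqref{eq:def} with $\one$ as the left argument. Hence
they agree, by induction on the order. As $\Omega$ preserves the order,
it respects the counits. It is thus a bialgebra homomorphism, and
consequently commutes with the antipodes. By induction, $\Omega(\omega)$
is a nonempty sum of ordered forests, each of which becomes $\omega$ when
the ordering is forgotten. Distinct unordered forests therefore have
nonzero images with disjoint supports, and $\Omega$ is injective.
\end{proof}

% =====================================================================
\section{Concluding remarks}
% =====================================================================

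The proof of Theorem~\ref{thm:main} uses two features of ordered forests:
they are words in the trees, and they are freely generated from $\one$ by
the operations $\times_i$. The first yields compatibility and the second
coassociativity. The identity $(a\circ b)[c]=a[b[c]]$, which is the main
step of the post-Lie construction, is not needed and comes out as a
corollary. We have used neither division nor finiteness of the set of
colors. Apart from the injectivity in Theorem~\ref{thm:sym}, all
statements and proofs therefore hold with $\RR$ replaced by an arbitrary
commutative ring.

\end{document}
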